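\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Db}{\overline{\mathcal{D}}}
\newcommand{\Bd}{\mathrm{Bd}(\mathcal{D})}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tv}[1]{\left\updownarrow #1\right\updownarrow}
\newcommand{\sz}[1]{[\![#1]\!]}

\begin{document}

\title{Sharp modulus of continuity for the probabilistic representation of a semilinear Neumann--Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the modulus of continuity of $u(t,x):=Y_t^{t,x}\in\R^m$, where $Y=Y^{t,x}$ solves
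\[
-dY_s+\partial\varphi(Y_s)ds+\partial\psi(Y_s)dA_s\ni f(s,X_s,Y_s,Z_s)ds+g(s,X_s,Y_s)dA_s-Z_sdW_s,\quad Y_T=h(X_T),
\]
and $X$ is a possibly degenerate reflected diffusion started from $(t,x)$, with boundary process $A$. If $\delta=|x-x'|+|t-t'|^{1/2}$ and $\omega$ is a modulus of continuity of the data in $(t,x)$, then $|u(t,x)-u(t',x')|\le C(\delta^{1/2}+\omega(\delta))$. The exponent is optimal, both in space and in time. In $y$ the coefficients are only continuous and monotone, and no compatibility condition is needed when $\psi$ is finite. If $\varphi=\psi=0$ and the data are Lipschitz, then $u$ is Lipschitz in $x$ and $\frac12$--H\"older in $t$.
\end{abstract}

\noindent\textbf{Keywords or phrases:} Feynman--Kac formula; Backward stochastic variational inequalities; Boundary local time; H\"older regularity.

\section{Introduction}

Backward stochastic differential equations (BSDEs) containing an integral with respect to a boundary local time were introduced by Pardoux \& Zhang \cite{PZ} to represent parabolic systems with a nonlinear Neumann condition. Maticiuc \& R\u{a}\c{s}canu \cite{MR10} added the subdifferentials of two convex functions. The corresponding problem is
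\begin{equation}\label{pde}
\left\{\begin{array}{ll}
-\dfrac{\partial u}{\partial t}-\mathcal{L}_tu+\partial\varphi(u)\ni f(t,x,u,\nabla u\,\sigma), & t<T,\ x\in\mathcal{D},\medskip\\
\dfrac{\partial u}{\partial n}+\partial\psi(u)\ni g(t,x,u), & t<T,\ x\in\Bd,\medskip\\
u(T,x)=h(x), & x\in\Db,
\end{array}\right.
\end{equation}
where $\mathcal{L}_tv=\frac12\mathrm{Tr}[\sigma\sigma^*D^2v]+\la b,\nabla v\ra$. Its candidate solution is $u(t,x)=Y^{t,x}_t$.

The regularity of $u$ is delicate because equations with different initial data are driven by different increasing processes $A$ and $A'$. The usual stability estimate involves the total variation of $A-A'$, whereas the forward equation only controls its supremum. Maticiuc \& R\u{a}\c{s}canu pointed this out in \cite{MR16}. They proved that $u$ is continuous by compactness in the S--topology, for $f$ independent of $z$ and $g$ Lipschitz. Afterwards, Pardoux \& R\u{a}\c{s}canu \cite{PR17} treated $f$ depending on $z$ and $g$ continuous and monotone (see also Remark \ref{r:mon}). Both theorems are qualitative, and both assume compatibility conditions linking $\varphi,\psi,f$ and $g$.

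Rates are known for scalar equations with $\varphi=\psi=0$. Li \& Tang \cite{LT} obtained the exponents $\frac12$ in $x$ and $\frac14$ in $t$ for a control problem in a convex domain, with Lipschitz data and $g\in C^{1,2,2}$. Lipschitz and H\"older estimates for scalar viscosity solutions are due to Barles \cite{B93} and Jakobsen \& Georgelin \cite{JG}. These rest on the maximum principle, which is not available for systems.

Our purpose is to give a quantitative theorem for the full system (\ref{pde}).
\begin{itemize}
\item Theorem \ref{t:main} gives the modulus $\delta^{1/2}+\omega(\delta)$ for $u$, and for $(Y^{t,x},Z^{t,x})$ in every $L^p$. The exponent cannot be raised, even under the hypotheses of \cite{MR16} with constant $f,g,h$.
\item The compatibility conditions are weakened. If $\psi$ is finite they are dropped altogether, and $\varphi$ may be any convex function satisfying (A3) below. This covers reflection in an arbitrary closed convex set, with existence as part of the conclusion. (For scalar obstacles, existence goes back to \cite{RX}.)
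\item Theorem \ref{t:lip} removes the term $\delta^{1/2}$ for the systems of \cite{PZ}. For Lipschitz data this doubles the exponents of \cite{LT}, without differentiability of $g$.
\end{itemize}

The proof rests on two facts. First, the error caused by the two boundary processes is dominated by one integral $\int F(r,S_r)\,d(A-A')_r$, where $S$ is a semimartingale and $F$ is Lipschitz in the backward variables, even if $g$ is not. The function $F$ is a variant of the saddle function that Krauss \cite{K} associates with a monotone operator, built with McShane's extension formula. Second, such integrals are of order $\delta$. To prove this we mollify $F$ at a scale which depends on the normal separation of the two diffusions. This idea is adapted from the test functions of Barles \cite{B93,B99}.

Section 2 contains the assumptions and the bounds for the penalized equation. The theorems are stated and proved in Section 3. Section 4, Annexes, collects standard facts of stochastic calculus. Section 5 shows that the exponents are optimal and that the remaining hypotheses on $\psi$ cannot be omitted.

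\section{Preliminaries}

Let $W$ be a $d$--dimensional Brownian motion with augmented filtration $(\F_s)$, and let $T>0$. The set $\mathcal{D}=\{\ell<0\}\subset\R^d$ is bounded and connected, with $\ell\in C_b^3(\R^d)$, $\Bd=\{\ell=0\}$ and $|\nabla\ell|=1$ on $\Bd$.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. On the time interval under consideration, $H^*:=\sup_s|H_s|$ and $\tv{B}$ is the total variation of $B$. For a continuous semimartingale with $dS=dB+\Theta\,dW$ we put
\[
\sz{S}:=\tv{B}+\int|\Theta_r|^2dr .
\]
For $\e\in(0,1]$, $\varphi_\e(y):=\inf_v\{\varphi(v)+|y-v|^2/(2\e)\}$ is the Moreau regularization of $\varphi$, and $\psi_\e$ is that of $\psi$. We assume the following.

\begin{itemize}
\item[(A1)] $b:[0,T]\times\R^d\to\R^d$ and $\sigma:[0,T]\times\R^d\to\R^{d\times d}$ are continuous, and Lipschitz in $x$ uniformly in $t$.

\item[(A2)] The $\R^m$--valued functions $f$ on $[0,T]\times\Db\times\R^m\times\R^{m\times d}$, $g$ on $[0,T]\times\Bd\times\R^m$ and $h$ on $\Db$ are continuous. For some $\beta,\gamma,L\ge0$,
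\begin{gather*}
\la y-y',f(t,x,y,z)-f(t,x,y',z)\ra\le\beta|y-y'|^2,\\
\la y-y',g(t,x,y)-g(t,x,y')\ra\le\beta|y-y'|^2,\\
|f(t,x,y,z)-f(t,x,y,z')|\le L|z-z'|,\qquad |f(t,x,y,0)|,\ |g(t,x,y)|\le\gamma(1+|y|).
\end{gather*}

\item[(A3)] $\varphi,\psi:\R^m\to[0,\infty]$ are convex and lower semicontinuous, $\varphi(0)=\psi(0)=0$, and $\varphi(h)+\psi(h)$ is bounded on $\Db$.

\item[(A4)] At least one of the following holds.

(a) $\psi$ is finite on $\R^m$.

(b) For each $R>0$ there is $C_R$ such that, for $|y|\le R$ and all $\e,t,x,z$,
\begin{align*}
\la\nabla\varphi_\e(y),g(t,x,y)-\nabla\psi_\e(y)\ra&\le\tfrac12|\nabla\psi_\e(y)|^2+C_R,\\
\la\nabla\psi_\e(y),f(t,x,y,z)-\nabla\varphi_\e(y)\ra&\le\tfrac12|\nabla\varphi_\e(y)|^2+C_R(1+|z|^2).
\end{align*}
\end{itemize}

The compatibility conditions of \cite{MR16}, and those of \cite{PR17} after a translation in $y$, give
\[
\la\nabla\varphi_\e,\nabla\psi_\e\ra\ge0,\quad
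\la\nabla\varphi_\e,g\ra\le c|\nabla\psi_\e|(1+|g|),\quad
\la\nabla\psi_\e,f\ra\le c|\nabla\varphi_\e|(1+|f|).
\]
They therefore imply (A4--b), by Young's inequality. As in \cite{PR17}, we bound $\psi(h)$ on all of $\Db$. In \cite{MR16} this bound is written only on $\Bd$, which does not ensure that a solution exists (Remark \ref{r:nec}).

\medskip
\noindent\textbf{Convention.} Constants $C$ do not depend on $\e$ or on the initial data. The letter $\Gamma$ denotes a nonnegative random variable which may depend on these parameters, but each of whose moments is bounded independently of them. Both may change from line to line.
\medskip

By \cite{LS}, for $(t,x)\in[0,T]\times\Db$ there is a unique continuous adapted pair $(X,A)=(X^{t,x},A^{t,x})$, with $X\in\Db$ and $A$ nondecreasing, which equals $(x,0)$ on $[0,t]$ and satisfies on $[t,T]$
\[
dX_s=b(s,X_s)ds+\sigma(s,X_s)dW_s-\nabla\ell(X_s)dA_s,\qquad dA_s=\mathbf{1}_{\Bd}(X_s)dA_s .
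\]

\begin{proposition}\label{p:fwd}
Under (A1), for $t\le s\le T$ and $\lambda>0$,
\begin{gather*}
(X^{t,x}-X^{t',x'})^*\le(|x-x'|+|t-t'|^{1/2})\,\Gamma,\qquad A^{t,x}_s\le(s-t)^{1/2}\,\Gamma,\\
\E\big[e^{\lambda(A^{t,x}_T-A^{t,x}_s)}\,\big|\,\F_s\big]\le C_\lambda .
\end{gather*}
\end{proposition}

\begin{proof}
By \cite[Proposition 1]{MR16}, the first bound holds both for $X$ and for $A$. The second follows by comparing $A^{t,x}_s$ with $A^{s,x}_s=0$. The third follows from It\^o's formula
\begin{equation}\label{ell}
dA_r=\mathcal{L}_r\ell(X_r)dr+\la\nabla\ell(X_r),\sigma(r,X_r)dW_r\ra-d\ell(X_r),
\end{equation}
in which $\ell$ and the integrands are bounded.
\end{proof}

\begin{definition}\label{d:sol}
A solution with initial data $(t,x)$ is a progressively measurable triple $(Y,Z,K)$ on $[t,T]$ with the following properties. The processes $Y$ and $K$ are continuous, $K_t=0$ and $\tv{K}<\infty$ a.s. For all $\mu>0$, $\E\sup_se^{\mu A_s}|Y_s|^2+\E\int_t^T|Z_r|^2dr<\infty$. Almost surely,
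\begin{equation}\label{bsde}
Y_s+K_T-K_s=h(X_T)+\int_s^Tf(r,X_r,Y_r,Z_r)dr+\int_s^Tg(r,X_r,Y_r)dA_r-\int_s^TZ_rdW_r
\end{equation}
and, for all $t\le s_1\le s_2\le T$ and $v\in C([t,T];\R^m)$,
\begin{equation}\label{vi}
\int_{s_1}^{s_2}\big[\la v_r-Y_r,dK_r\ra+\varphi(Y_r)dr+\psi(Y_r)dA_r\big]\le\int_{s_1}^{s_2}\big[\varphi(v_r)dr+\psi(v_r)dA_r\big].
\end{equation}
For $s<t$ we set $Y_s=Y_t$ and $Z_s=0$.
\end{definition}

The solutions in \cite{MR10,MR16,PR17} have $dK=U\,dr+V\,dA$ with $U\in\partial\varphi(Y)$ and $V\in\partial\psi(Y)$. They satisfy Definition \ref{d:sol}, so by the uniqueness proved below our function $u$ coincides with theirs.

We use the penalization of \cite{PR98,MR10}:
\begin{equation}\label{pen}
\begin{gathered}
-dY_r=[f(r,X_r,Y_r,Z_r)-U_r]dr+[g(r,X_r,Y_r)-V_r]dA_r-Z_rdW_r,\\
Y_T=h(X_T),\qquad U:=\nabla\varphi_\e(Y),\qquad V:=\nabla\psi_\e(Y).
\end{gathered}
\end{equation}
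Recall that $\varphi_\e$ is convex, that $0\le\varphi_\e\uparrow\varphi$ as $\e\downarrow0$, and that $\nabla\varphi_\e$ is Lipschitz and vanishes at $0$; likewise for $\psi_\e$. Thus (\ref{pen}) is a generalized BSDE with a bounded terminal value, whose coefficients are continuous, monotone and of linear growth in $y$, and Lipschitz in $z$. Such an equation has a unique solution on $[t,T]$ with the integrability in Definition \ref{d:sol}; see \cite[Theorem 1.6]{PZ}, applied to $e^{\lambda A}Y$ with $\lambda>\beta$. The solution is adapted to the increments of $W$ after $t$, so $u^\e(t,x):=Y_t$ is deterministic. We extend $Y$ and $Z$ to $[0,t]$ as above.

\begin{proposition}\label{p:apriori}
Assume (A1)--(A4). There is $R>0$, independent of $\e,t,x$, such that the solution of (\ref{pen}) satisfies $|Y|\le R$, $\psi_\e(Y)\le C$ and
\[
\int_t^T\big[(|Z_r|^2+|U_r|)dr+|V_r|dA_r\big]+\sz{X}+\sz{Y}+\sz{\psi_\e(Y)}\le\Gamma .
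\]
Moreover, $|V|\le C$ under (A4--a), and $\varphi_\e(Y)\le C$ under (A4--b).
\end{proposition}

\begin{proof}
Call a continuous nondecreasing adapted process $\Lambda$ with $\Lambda_t=0$ \emph{controlled} if $\E[\Lambda_T-\Lambda_s|\F_s]\le C$ for all $s$. Then $\Lambda_T\le\Gamma$ by Lemma \ref{l:std}(ii). By Proposition \ref{p:fwd}, $A$ is controlled.

Since $\la Y,U\ra\ge0$ and $\la Y,V\ra\ge0$,
\[
2\la Y,(f-U)dr+(g-V)dA\ra\le\tfrac12|Z|^2dr+\big(\gamma+(3\gamma+2L^2)|Y|^2\big)(dr+dA).
\]
Inequality (\ref{en1}) on $[s,T]$ and Proposition \ref{p:fwd} show that $|Y|\le R$ and that $\int|Z|^2dr$ is controlled. In particular $|f|\le C(1+|Z|)$ and $|g|\le C$ along the solution. For any convex $\chi\in C^1(\R^m)$, Lemma \ref{l:std}(i) gives
\begin{equation}\label{lyap}
\chi(Y_s)+\E\Big[\int_s^T\la\nabla\chi(Y),(U-f)dr+(V-g)dA\ra\,\Big|\,\F_s\Big]\le\sup_{\Db}\chi(h).
\end{equation}

\emph{Case (a).} By convexity, $\psi_\e(y)$ and $|\nabla\psi_\e(y)|$ are at most $\sup_{|v|\le R+1}\psi(v)$ for $|y|\le R$. To bound $U$ we use the classical interior point argument, in the linear span $E$ of $\mathrm{Dom}(\varphi)$. Let $\Pi$ be the orthogonal projection on $E^\perp$. Choose $y_0\in E$ and $r_0\in(0,1]$ such that $\varphi(y_0+r_0v)\le C$ for all $v\in E$ with $|v|\le1$. The inequality $\la\nabla\varphi_\e(y),y_0+r_0v-y\ra\le\varphi(y_0+r_0v)$ gives
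\[
r_0|(I-\Pi)\nabla\varphi_\e(y)|\le\la\nabla\varphi_\e(y),y-y_0\ra+C .
\]
Also $\Pi\nabla\varphi_\e(y)=\Pi y/\e$, because $y-\e\nabla\varphi_\e(y)\in\mathrm{Dom}(\varphi)$. Take
\[
\chi(y)=\tfrac12|y-y_0|^2+(|\Pi y|^2+\e^2)^{1/2}.
\]
Since $a^2(a^2+\e^2)^{-1/2}\ge a-\e$ for $a\ge0$, we get $\la\nabla\chi,\nabla\varphi_\e\ra\ge r_0|\nabla\varphi_\e|-C$. Both $\chi$ and $\nabla\chi$ are bounded on $\{|y|\le R\}$ uniformly in $\e$. Hence (\ref{lyap}) shows that $\int|U|dr$ is controlled.

\emph{Case (b).} Take $\chi=\varphi_\e+\psi_\e$. By (A4--b) and Young's inequality,
\[
\la U+V,U-f\ra\ge\tfrac14|U|^2-C(1+|Z|^2),\qquad\la U+V,V-g\ra\ge\tfrac14|V|^2-C .
\]
So (\ref{lyap}) and (A3) show that $\chi(Y)\le C$ and that $\int(|U|^2dr+|V|^2dA)$ is controlled.

In both cases only $P:=\psi_\e(Y)$ remains to be estimated. By Lemma \ref{l:std}(i),
\[
dP=d\Lambda^+-d\Lambda^-+\la V,ZdW\ra,\qquad d\Lambda^-:=\la V,f-U\ra^+dr+\la V,g-V\ra^+dA,
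\]
with $\Lambda^+$ nondecreasing. The process $\Lambda^-$ is controlled. In case (a) this holds because $V$ is bounded. In case (b) it follows from the second inequality of (A4--b) and from $\la V,g-V\ra\le|g|^2/4$. Since $0\le P\le C$, taking conditional expectations shows that $\Lambda^+$ is controlled too. The supremum of the martingale part is then at most $C+\Lambda^+_T+\Lambda^-_T\le\Gamma$. The Burkholder--Davis--Gundy (BDG) inequality gives $\sz{P}\le\Gamma$.
\end{proof}

\section{Main result}

Let $R$ be given by Proposition \ref{p:apriori}. Fix a continuous, concave, nondecreasing $\omega:\R_+\to\R_+$, with $\omega(0)=0$ and $\omega(a)\ge a$, such that for $|y|\le R$
\begin{equation}\label{mod}
\begin{aligned}
|h(x)-h(x')|&\le\omega(|x-x'|),\\
|f(t,x,y,z)-f(t,x',y,z)|&\le\omega(|x-x'|)(1+|z|^2),\\
|g(t,x,y)-g(t',x',y)|&\le\omega(|x-x'|+|t-t'|^{1/2}).
\end{aligned}
\end{equation}
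Such a function always exists. Indeed, by (A2) the functions $h$, $g$ and $f/(1+|z|^2)$ are bounded and uniformly continuous for $|y|\le R$. By concavity,
\begin{equation}\label{conc}
\omega(a)\le\omega(\delta)\max(1,a/\delta),\qquad a\ge0,\ \delta>0 .
\end{equation}
For two initial data we set $\delta:=|x-x'|+|t-t'|^{1/2}$ and
\[
\mathcal{E}_p:=\Big\|\sup_{s\in[0,T]}|Y^{t,x}_s-Y^{t',x'}_s|\Big\|_p+\Big\|\Big(\int_0^T|Z^{t,x}_r-Z^{t',x'}_r|^2dr\Big)^{1/2}\Big\|_p .
\]

\begin{theorem}\label{t:main}
Assume (A1)--(A4). For every $(t,x)$, problem (\ref{bsde})--(\ref{vi}) has a unique solution. The function $u(t,x):=Y^{t,x}_t$ is deterministic, and $Y^{t,x}_s=u(s,X^{t,x}_s)$ for $s\ge t$. For every $p\ge2$ there is $C_p$ such that, for all $(t,x),(t',x')\in[0,T]\times\Db$,
\begin{equation}\label{main}
|u(t,x)-u(t',x')|\le\mathcal{E}_p\le C_p\big(\delta^{1/2}+\omega(\delta)\big).
\end{equation}
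In particular $u$ is continuous. If $\omega(a)=O(a^{1/2})$ as $a\to0$, then
\[
|u(t,x)-u(t',x')|\le C\big(|x-x'|^{1/2}+|t-t'|^{1/4}\big).
\]
\end{theorem}

\begin{theorem}\label{t:lip}
Assume (A1), (A2) and $\varphi=\psi=0$. Choose $\omega$ so that, in addition to (\ref{mod}), for $|y|,|y'|\le R$,
\begin{equation}\label{mody}
\begin{aligned}
|f(t,x,y,z)-f(t,x,y',z)|&\le\omega(|y-y'|)(1+|z|^2),\\
|g(t,x,y)-g(t,x,y')|&\le\omega(|y-y'|).
\end{aligned}
\end{equation}
Then $|u(t,x)-u(t',x')|\le\mathcal{E}_p\le C_p\,\omega(\delta)$ for every $p\ge2$. For Lipschitz data this gives
\[
|u(t,x)-u(t',x')|\le C\big(|x-x'|+|t-t'|^{1/2}\big).
\]
\end{theorem}

\begin{remark}
No ellipticity is assumed, and the estimates hold up to the boundary and up to $t=T$. They apply to the viscosity solutions of (\ref{pde}) constructed in \cite{PZ,MR10}, since these are given by $u$.
\end{remark}

In the proofs we may suppose $p>2$, $t\le t'$ and $\delta>0$. Primed processes have initial data $(t',x')$, and unprimed ones $(t,x)$. Put $D:=(X-X')^*$. By Proposition \ref{p:fwd} and (\ref{conc}),
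\begin{equation}\label{D}
D\le\delta\,\Gamma,\qquad\omega(D)\le\omega(\delta)\,\Gamma .
\end{equation}

We also need $g$ away from the boundary. The nearest point map $x\mapsto\hat x\in\Bd$ is Lipschitz on a compact neighbourhood of $\Bd$. Take a Lipschitz function $\vartheta:\R^d\to[0,1]$ supported there and equal to $1$ on $\Bd$. Extend $g$ to $\R\times\R^d\times\R^m$ by $\vartheta(x)g((r\vee0)\wedge T,\hat x,y)$. The extension, still denoted by $g$, satisfies the inequalities in (A2). It also inherits (\ref{mod}) and, when assumed, (\ref{mody}), with $C\omega$ in place of $\omega$.

The two facts announced in the Introduction are the following lemmas, proved at the end of this section.

\begin{lemma}[separation of the boundary terms]\label{l:sep}
There is a bounded continuous function $F(r,x,y,y')$, defined for $r\in\R$, $x\in\R^d$ and $|y|,|y'|\le R$, which is Lipschitz in $(y,y')$ uniformly in $(r,x)$ and satisfies
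\begin{gather}
\la y-y',g(r,x,y)\ra\le F(r,x,y,y')\le\la y-y',g(r,x,y')\ra+\beta|y-y'|^2,\label{sep1}\\
|F(r,x,y,y')-F(\tilde r,\tilde x,y,y')|\le C|y-y'|\,\omega(|x-\tilde x|+|r-\tilde r|^{1/2}).\label{sep2}
\end{gather}
\end{lemma}

\begin{lemma}[integration against $A-A'$]\label{l:key}
Let $S$ be a continuous $\R^n$--valued semimartingale on $[t',T]$ with $\sz{S}\le\Gamma$. Let $F:\R\times\R^n\to[-M,M]$ and $w:\R^n\to[M,\infty)$ be continuous. Suppose that
\begin{equation}\label{osc}
|F(\tilde r,\tilde\xi)-F(r,\xi)|\le\eta\,w(\xi)\quad\text{whenever }\eta\ge\delta,\ |\tilde r-r|\le\eta^2,\ |\tilde\xi-\xi|\le\eta .
\end{equation}
Then
\[
I_s:=\int_{t'}^sF(r,S_r)\,d(A-A')_r=G_{t'}-G_s+B_s+\int_{t'}^s\Theta_rdW_r,
\]
where $G$ and $B$ are continuous and adapted, $B_{t'}=0$, and
\begin{equation}\label{dec}
G^*\le CMD,\qquad\tv{B}+\Big(\int_{t'}^T|\Theta_r|^2dr\Big)^{1/2}\le\delta\,w(S)^*\,\Gamma .
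\end{equation}
Consequently $\|I^*\|_{q}\le C_{p,q}\,\delta\,\|w(S)^*\|_p$ for $1\le q<p$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:main}]
Steps 1 and 2 prove (\ref{main}) for the penalized equation (\ref{pen}), uniformly in $\e$. Steps 3 and 4 deal with the limit equation.

\medskip\noindent\emph{Step 1. The interval $[t',T]$.}
Put $H=Y-Y'$ and $\zeta=Z-Z'$, and write $-dH=dJ-\zeta dW$. We estimate the terms of $\la H,dJ\ra$. By (A2), (\ref{mod}) and the monotonicity of $\nabla\varphi_\e$,
\[
\la H,f(r,X,Y,Z)-f(r,X',Y',Z')-U+U'\ra\le\beta|H|^2+L|H||\zeta|+|H|\,\omega(D)(1+|Z|^2).
\]
Next, replace $g(r,X',Y')$ by $g(r,X,Y')$ and use both sides of (\ref{sep1}):
\begin{multline*}
\la H,g(r,X,Y)\ra dA-\la H,g(r,X',Y')\ra dA'\\
\le F(r,X,Y,Y')\,d(A-A')+\big(\beta|H|^2+C|H|\,\omega(D)\big)dA' .
\end{multline*}
Finally, let $P=\psi_\e(Y)$ and $P'=\psi_\e(Y')$. Convexity gives $\la H,V'\ra\le P-P'\le\la H,V\ra$, so
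\[
-\la H,V\ra dA+\la H,V'\ra dA'\le(P'-P)\,d(A-A').
\]
Adding these bounds, we obtain $2\la H,dJ\ra\le\frac12|\zeta|^2dr+|H|^2dQ+dN$, where
\begin{align*}
Q_s&=2(\beta+L^2)(s-t')+2\beta A'_s,\\
N_s&=2I_s+C\omega(D)\int_{t'}^s|H|\big((1+|Z|^2)dr+dA'\big),\\
I_s&=\int_{t'}^s\big[F(r,X,Y,Y')+P'-P\big]\,d(A-A').
\end{align*}

We apply Lemma \ref{l:key} to $S=(X,Y,Y',P'-P)$, which satisfies $\sz{S}\le\Gamma$ by Proposition \ref{p:apriori}. The integrand is $F(r,x,y,y')+e$, with $\xi=(x,y,y',e)$. To make it bounded and globally defined, we project $y,y'$ on the ball of radius $R$ and truncate $e$ at the uniform bound of $|P'-P|$. This does not change $I$.

To check (\ref{osc}), vary first $(r,x)$, using (\ref{sep2}), and then $(y,y',e)$. The oscillation is at most $C|y-y'|\omega(2\eta)+C\eta$. By (\ref{conc}), condition (\ref{osc}) holds with
\[
w(\xi)=C\big(1+|y-y'|\,\omega(\delta)/\delta\big).
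\]
Lemma \ref{l:key}, (\ref{D}) and H\"older's inequality now give
\[
\|N^*\|_{3p/4}\le C\big(\delta+\omega(\delta)\|H^*\|_p\big),\qquad\|H_T\|_{2p}\le C\omega(\delta).
\]
Insert this in (\ref{en2}) and absorb $\|H^*\|_p$, which is finite, by Young's inequality. We get, on $[t',T]$,
\begin{equation}\label{step1}
\|H^*\|_p^2+\Big\|\int_{t'}^T|\zeta|^2dr\Big\|_{p/2}\le C\big(\delta+\omega(\delta)^2\big).
\end{equation}

\medskip\noindent\emph{Step 2. The interval $[t,t']$.}
Suppose that $\theta:=(t'-t)^{1/2}>0$. We claim that there is a deterministic $c\in\R^m$ with
\begin{equation}\label{c}
|c|\le R,\qquad|c-u^\e(t',x')|^2\le C\theta,\qquad\theta\varphi_\e(c)+\psi_\e(c)\le C .
\end{equation}
Under (A4--b) we can take $c=u^\e(t',x')$, by Proposition \ref{p:apriori}.

Under (A4--a), let $t''=(t'+\theta)\wedge T$ and solve the Lipschitz BSDE
\[
d\tilde Y_r=\nabla\varphi_\e(\tilde Y_r)dr+\tilde Z_rdW_r\quad\text{on }[t',t''],\qquad\tilde Y_{t''}=Y'_{t''}.
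\]
The vector $c:=\tilde Y_{t'}$ is deterministic. Since $\la y,\nabla\varphi_\e(y)\ra\ge\varphi_\e(y)$, It\^o's formula gives $|\tilde Y|\le R$ and $2\E\int_{t'}^{t''}\varphi_\e(\tilde Y_r)dr\le R^2$. In particular $\psi_\e(c)\le C$. By Lemma \ref{l:std}(i), $\varphi_\e(c)\le\E\varphi_\e(\tilde Y_r)$ for every $r$. Hence $\theta\varphi_\e(c)\le R^2/2$ if $t''=t'+\theta$, and $\varphi_\e(c)\le\sup\varphi(h)$ if $t''=T$.

It remains to compare $c$ with $Y'_{t'}$. As $V'$ is bounded, Propositions \ref{p:fwd} and \ref{p:apriori} give
\[
\Xi:=\int_{t'}^{t''}\big[|f(r,X',Y',Z')|dr+|g(r,X',Y')-V'|dA'\big]\le\theta^{1/2}\,\Gamma .
\]
By the monotonicity of $\nabla\varphi_\e$, Lemma \ref{l:en} applies to $Y'-\tilde Y$ with $Q=0$ and $N^*\le2(Y'-\tilde Y)^*\,\Xi$. It yields $\|(Y'-\tilde Y)^*\|_p\le C\theta^{1/2}$, which completes the proof of (\ref{c}).

Now consider $Y-c$ on $[t,t']$. We have $-\la Y-c,U\ra\le\varphi_\e(c)$ and $-\la Y-c,V\ra\le\psi_\e(c)$. So Lemma \ref{l:en} applies with $Q=0$ and
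\[
dN=\big(2\varphi_\e(c)+C(1+|Z|)\big)dr+\big(2\psi_\e(c)+C\big)dA .
\]
The interval has length $\theta^2$, so $N^*\le\theta\,\Gamma$ by (\ref{c}) and Propositions \ref{p:fwd} and \ref{p:apriori}. Therefore
\[
\Big\|\sup_{[t,t']}|Y-c|\Big\|_p^2+\Big\|\int_t^{t'}|Z|^2dr\Big\|_{p/2}\le C\big(\|Y_{t'}-c\|_{2p}^2+\theta\big)\le C\big(\delta+\omega(\delta)^2\big).
\]
The last inequality uses (\ref{c}), $\theta\le\delta$, and (\ref{step1}) with $2p$ in place of $p$. On $[0,t']$ we have $Y'=u^\e(t',x')$ and $Z'=0$, and $Y$ is constant on $[0,t]$. Together with (\ref{c}) and (\ref{step1}), this proves (\ref{main}) for equation (\ref{pen}), with $C_p$ independent of $\e$.

\medskip\noindent\emph{Step 3. Passing to the limit as $\e\to0$.}
The functions $u^\e$ are uniformly bounded and equicontinuous. Hence some sequence $u^{\e_n}$, with $\e_n\downarrow0$, converges uniformly to a function $u$. Fix $(t,x)$, let $(Y^n,Z^n,U^n,V^n)$ solve (\ref{pen}) with $\e=\e_n$, and put $dK^n=U^ndr+V^ndA$, $K^n_t=0$.

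Uniqueness for (\ref{pen}) and the flow property of $(X,A)$ give the Markov identity $Y^n_s=u^{\e_n}(s,X_s)$. So $Y^n\to Y:=u(\cdot,X)$ uniformly on $\Omega\times[t,T]$. By It\^o's formula,
\[
\E\int_t^T|Z^n-Z^k|^2dr\le2\sup|u^{\e_n}-u^{\e_k}|\;\E\big(\sz{Y^n}+\sz{Y^k}\big)\longrightarrow0 .
\]
Let $Z$ be the limit of $Z^n$. By (A2) and dominated convergence, the integrals of $f$ and $g$ in (\ref{pen}) converge uniformly in probability, and so does the stochastic integral. Along a subsequence, $K^n$ therefore converges a.s. uniformly to a continuous process $K$, and (\ref{bsde}) holds.

By Proposition \ref{p:apriori} and Fatou's lemma, $\liminf\tv{K^n}<\infty$ a.s. Fix a sample point, and a further subsequence along which $\tv{K^n}$ is bounded. Then $\tv{K}<\infty$. For $\e_n\le\e$ and $v$ continuous, convexity gives
\[
\int_{s_1}^{s_2}\big[\la v-Y^n,dK^n\ra+\varphi_\e(Y^n)dr+\psi_\e(Y^n)dA\big]\le\int_{s_1}^{s_2}\big[\varphi(v)dr+\psi(v)dA\big].
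\]
Let $n\to\infty$, using the Helly--Bray theorem, and then $\e\downarrow0$, using monotone convergence. This gives (\ref{vi}). Estimate (\ref{main}) passes to the limit by Fatou's lemma.

\medskip\noindent\emph{Step 4. Uniqueness.}
Let $(Y,Z,K)$ and $(\bar Y,\bar Z,\bar K)$ be solutions with the same initial data. The choice $v=0$ shows that the integrals on the left of (\ref{vi}) are finite. Testing each inequality with the other solution gives $\la Y-\bar Y,dK-d\bar K\ra\ge0$. Thus (\ref{en1}) applies to $Y-\bar Y$ with $N=0$ and $dQ=2(\beta+L^2)dr+2\beta dA$, and the two solutions coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lip}]
On $[t',T]$, apply Lemma \ref{l:key} to $S=(X,Y)$ and to each component of $g$, with $y$ projected on the ball of radius $R$. By (\ref{mod}), (\ref{mody}) and (\ref{conc}), we may take $w=C\omega(\delta)/\delta$. This gives
\begin{gather*}
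g(r,X,Y)\,d(A-A')=-dG+dB+\Theta\,dW,\\
G^*\le CD\le\delta\,\Gamma,\qquad\tv{B}+\Big(\int_{t'}^T|\Theta|^2dr\Big)^{1/2}\le\omega(\delta)\,\Gamma .
\end{gather*}
Put $\Delta=Y-Y'$, $H=\Delta-G$ and $\zeta=Z-Z'-\Theta$. Then $H$ is bounded and $-dH=dJ-\zeta dW$, where
\[
dJ=[f(r,X,Y,Z)-f(r,X',Y',Z')]dr+[g(r,X,Y)-g(r,X',Y')]dA'+dB .
\]
Change the arguments $x$, $y$, $z$ one at a time. For the increment in $y$, use monotonicity against $\Delta$ and (\ref{mody}) against $G$. We find
\begin{align*}
2\la H,dJ\ra\le{}&2\beta|\Delta|^2(dr+dA')+2L|H|(|\zeta|+|\Theta|)dr+2|H|\,|dB|\\
&+C\big(|H|\,\omega(D)+|G|\,\omega(|\Delta|)\big)\big((1+|Z|^2)dr+dA'\big).
\end{align*}
Here $|\Delta|^2\le2|H|^2+\delta^2\Gamma$, and by (\ref{conc})
\[
|G|\,\omega(|\Delta|)\le\omega(\delta)(\delta+|\Delta|)\,\Gamma\le\omega(\delta)(\delta+H^*)\,\Gamma .
\]
Since $\delta\le\omega(\delta)$, Lemma \ref{l:en} applies with
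\[
dQ=(4\beta+2L^2)dr+4\beta dA',\qquad N^*\le\omega(\delta)\big(\omega(\delta)+H^*\big)\Gamma,\qquad|H_T|\le\omega(\delta)\,\Gamma .
\]
After absorbing $\|H^*\|_p$, the left side of (\ref{en2}) is at most $C\omega(\delta)^2$. The bounds on $G$ and $\Theta$ give the same estimate for $(Y-Y',Z-Z')$ on $[t',T]$.

On $[t,t']$, apply Lemma \ref{l:en} to $H=Y-u(t',x')$, with $Q=0$ and $dN=2|H|(|f|dr+|g|dA)$. Then $N^*\le\delta H^*\Gamma$, and $\|H_{t'}\|_{2p}\le C\omega(\delta)$ by the first part. The conclusion follows from (\ref{en2}).
\end{proof}

We now prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{l:sep}]
The map $q(y)=q(r,x,y):=\beta y-g(r,x,y)$ is monotone in $y$. Let $M_0>0$ bound $|q|$ for $|y|\le R$ and all $(r,x)$. Define
\[
\Lambda(r,x,y,y'):=\max_{|v|\le R}\big\{\la q(v),y-v\ra-2M_0|v-y'|\big\}.
\]
This function is bounded, continuous, and $2M_0$--Lipschitz in each of $y$ and $y'$. The choice $v=y'$ gives $\Lambda\ge\la q(y'),y-y'\ra$. By monotonicity,
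\[
\la q(v),y-v\ra\le\la q(y),y-v\ra\le\la q(y),y-y'\ra+M_0|v-y'| ,
\]
so $\Lambda\le\la q(y),y-y'\ra$. The same inequalities show that every maximizer $v$ satisfies
\[
-M_0|y-y'|\le\Lambda\le M_0|y-y'|-M_0|v-y'|.
\]
Thus $|v-y'|\le2|y-y'|$. For every $(r,x)$ the maximum may therefore be restricted to $|y-v|\le3|y-y'|$. By (\ref{mod}), $\Lambda$ satisfies (\ref{sep2}). The function $F:=\beta\la y-y',y\ra-\Lambda$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:key}]
\emph{Step 1. The normal separation.}
Let $\rho:=\ell(X)-\ell(X')$. By (\ref{ell}), (A1) and $\ell\in C^3_b$, on $[t',T]$ we have
\begin{equation}\label{rho}
d\rho=\mu\,dr+\la\nu,dW\ra-d(A-A'),\qquad|\rho|+|\mu|+|\nu|\le CD .
\end{equation}
On the support of $dA$ we have $\rho=-\ell(X')\ge0$. On the support of $dA'$ we have $\rho=\ell(X)\le0$. Hence $\rho\,d(A-A')=|\rho|\,d(A+A')$, and It\^o's formula for $\rho^2$ gives
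\[
2\int_{t'}^T|\rho|\,d(A+A')\le\rho_{t'}^2+\int_{t'}^T(2\rho\mu+|\nu|^2)dr+2\int_{t'}^T\rho\la\nu,dW\ra .
\]
By (\ref{D}) and the BDG inequality,
\begin{equation}\label{second}
\int_{t'}^T|\rho|\,d(A+A')\le\delta^2\,\Gamma .
\end{equation}

\medskip\noindent\emph{Step 2. Mollification at a variable scale.}
Let $k$ be a smooth probability density on $\R\times\R^n$ supported in $\{|r|\le1,\ |\xi|\le1\}$. Put $k_\eta(r,\xi)=\eta^{-n-2}k(r/\eta^2,\xi/\eta)$ and $F^\eta=F*k_\eta$.

Consider a derivative $\partial=\partial_\eta^i\partial_r^l\partial_\xi^\alpha$ of weight $j=i+2l+|\alpha|\in\{1,2\}$. The kernel $\partial k_\eta$ has integral zero and $L^1$ norm at most $C\eta^{-j}$, and it is supported in $\{|r|\le\eta^2,\ |\xi|\le\eta\}$. So (\ref{osc}) gives, at the point $(r,\xi)$ and for $\eta\ge\delta$,
\begin{equation}\label{moll}
|F^\eta-F|\le\eta\,w(\xi),\qquad|\partial F^\eta|\le C\eta^{1-j}w(\xi),\qquad|F^\eta|+\eta|\partial_\eta F^\eta|\le CM .
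\end{equation}
For $a\in\R$ define the smooth functions
\[
\eta(a):=\big(\delta^2+a^2/\delta^2\big)^{1/2},\qquad\Phi(r,\xi,a):=a\,F^{\eta(a)}(r,\xi).
\]
Since $\eta'=a/(\delta^2\eta)$ and $\eta''=\eta^{-3}$,
\[
\delta\le\eta\le\delta+|a|/\delta,\qquad|a|\le\delta\eta,\qquad|\eta'|\le1/\delta,\qquad|a\eta''|\le1/\delta .
\]
The derivatives of $\Phi$ in $a$ are
\[
\Phi_a=F^\eta+a\eta'\,\partial_\eta F^\eta,\qquad\Phi_{aa}=(2\eta'+a\eta'')\,\partial_\eta F^\eta+a(\eta')^2\,\partial^2_\eta F^\eta .
\]
From (\ref{moll}) and $M\le w=w(\xi)$ we obtain
\begin{equation}\label{Phi}
\begin{gathered}
|\Phi|\le M|a|,\qquad|\Phi_a-F|\le Cw\,(\delta+|a|/\delta),\qquad|\Phi_a|+|\nabla_\xi\Phi_a|\le Cw,\\
|\nabla_\xi\Phi|\le Cw|a|,\qquad|\Phi_r|+|\nabla^2_\xi\Phi|\le Cw\delta,\qquad|\Phi_{aa}|\le Cw/\delta .
\end{gathered}
\end{equation}

\medskip\noindent\emph{Step 3. It\^o's formula.}
Put $G_s:=\Phi(s,S_s,\rho_s)$, so that $G^*\le CMD$. By (\ref{rho}),
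\begin{align*}
F\,d(A-A')+dG={}&(F-\Phi_a)\,d(A-A')+\Phi_r\,dr+\Phi_a\big(\mu\,dr+\la\nu,dW\ra\big)+\la\nabla_\xi\Phi,dS\ra\\
&+\tfrac12\mathrm{Tr}\big(\nabla^2_\xi\Phi\,d[S]\big)+\la\nabla_\xi\Phi_a,d[S,\rho]\ra+\tfrac12\Phi_{aa}|\nu|^2dr .
\end{align*}
Let $dB$ and $\Theta\,dW$ be the bounded variation part and the local martingale part of the right side. By (\ref{Phi}) and (\ref{rho}),
\begin{gather*}
\tv{B}\le Cw(S)^*\Big[\int_{t'}^T\Big(\delta+\frac{|\rho|}{\delta}\Big)d(A+A')+(\delta+D)(1+\sz{S})+\frac{D^2}{\delta}\Big],\\
\Big(\int_{t'}^T|\Theta|^2dr\Big)^{1/2}\le Cw(S)^*\,D\,(1+\sz{S})^{1/2}.
\end{gather*}
Now (\ref{D}) and (\ref{second}) give (\ref{dec}). The bound on $\|I^*\|_q$ follows from the BDG and H\"older inequalities.
\end{proof}

\section{Annexes}

The results of this section are classical. We prove them in the form used above, on a deterministic interval $[t_0,t_1]$.

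\subsection{Convex functions and increasing processes}

\begin{lemma}\label{l:std}
(i) Let $\chi\in C^1(\R^m)$ be convex and let $S$ be a continuous semimartingale. Then $\chi(S_s)-\int_{t_0}^s\la\nabla\chi(S),dS\ra$ is nondecreasing in $s$.

(ii) Let $\Lambda$ be continuous, adapted and nondecreasing, with $\Lambda_{t_0}=0$ and $\E[\Lambda_{t_1}-\Lambda_s|\F_s]\le c$ for all $s$. Then $\E\Lambda_{t_1}^n\le n!\,c^n$ for all $n\ge1$.
\end{lemma}

\begin{proof}
For (i), sum the inequalities $\chi(S_{r'})-\chi(S_r)\ge\la\nabla\chi(S_r),S_{r'}-S_r\ra$ over a partition and let the mesh tend to zero. For (ii), write $\Lambda_{t_1}^n=n\int(\Lambda_{t_1}-\Lambda_s)\,d(\Lambda_s^{n-1})$ for $n\ge2$. Optional projection gives $\E\Lambda_{t_1}^n\le nc\,\E\Lambda_{t_1}^{n-1}$.
\end{proof}

\subsection{An energy estimate}

\begin{lemma}\label{l:en}
Let $-dH=dJ-\zeta dW$, where $H$ and $J$ are continuous and adapted, $J$ has bounded variation and $\E\int|\zeta|^2dr<\infty$. Suppose that, as measures,
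\[
2\la H,dJ\ra\le\tfrac12|\zeta|^2dr+|H|^2dQ+dN .
\]
Here $Q$ is continuous, adapted and nondecreasing, $N$ is continuous with bounded variation (not necessarily adapted), and $Q_{t_0}=N_{t_0}=0$. Assume that $\E\sup e^{2Q}|H|^2<\infty$ and that $e^{Q_{t_1}}$, $H_{t_1}$ and $N^*$ have moments of all orders. Then
\begin{equation}\label{en1}
e^{Q_s}|H_s|^2+\tfrac12\E\Big[\int_s^{t_1}e^Q|\zeta|^2dr\,\Big|\,\F_s\Big]\le\E\Big[e^{Q_{t_1}}|H_{t_1}|^2+\int_s^{t_1}e^QdN\,\Big|\,\F_s\Big].
\end{equation}
For $p>2$ there is $C$, depending only on $p$ and on a bound for $\|e^{Q_{t_1}}\|_{2p}$, such that
\begin{equation}\label{en2}
\|H^*\|_p^2+\Big\|\int_{t_0}^{t_1}|\zeta|^2dr\Big\|_{p/2}\le C\big(\|H_{t_1}\|_{2p}^2+\|N^*\|_{3p/4}\big).
\end{equation}
\end{lemma}

\begin{proof}
For $s\le\tau$, It\^o's formula gives
\begin{equation}\label{ito}
e^{Q_s}|H_s|^2+\tfrac12\int_s^\tau e^Q|\zeta|^2dr\le e^{Q_\tau}|H_\tau|^2+\int_s^\tau e^QdN-2\int_s^\tau e^Q\la H,\zeta dW\ra .
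\end{equation}
The stochastic integral is a martingale by the BDG inequality, and (\ref{en1}) follows.

Integration by parts gives $|\int_s^\tau e^QdN|\le2e^{Q_{t_1}}N^*$. Put $\xi=e^{Q_{t_1}}(|H_{t_1}|^2+2N^*)$. By (\ref{en1}) and Doob's inequality, $\|\sup e^Q|H|^2\|_{p/2}\le C\|\xi\|_{p/2}$.

Next take $s=t_0$ in (\ref{ito}), and a stopping time $\tau$ for which $\Sigma:=\int_{t_0}^\tau e^Q|\zeta|^2dr$ is bounded. The BDG inequality gives
\[
\|\Sigma\|_{p/2}\le C\|\xi\|_{p/2}+C\|\xi\|_{p/2}^{1/2}\|\Sigma\|_{p/2}^{1/2},
\]
so $\|\Sigma\|_{p/2}\le C\|\xi\|_{p/2}$. Let $\tau\uparrow t_1$ and estimate $\|\xi\|_{p/2}$ by H\"older's inequality.
\end{proof}

\section{Optimality}

The term $\omega(\delta)$ is needed in both theorems, since $u=h$ when all the other data vanish. In the examples below $d=m=1$, $\mathcal{D}=(-1,1)$, and $\ell(x)=(x^2-1)/2$ near $\Db$.

If $b=0$ and $\sigma=1$, the inequality $X^{t,1}_T\le1$ forces $A^{t,1}_T\ge(W_T-W_t)^+$. Hence
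\begin{equation}\label{low}
\E A^{t,1}_T\ge\big((T-t)/(2\pi)\big)^{1/2}.
\end{equation}
For $g=1$ and $f=h=\varphi=\psi=0$ we have $u(t,1)=\E A_T^{t,1}$. So the time exponent in Theorem \ref{t:lip} is optimal. The next result concerns Theorem \ref{t:main}.

\begin{proposition}\label{p:opt}
Let $T=1$, $f=g=\varphi=0$ and $h=1$. For $\kappa\in(0,1)$ let
\[
\psi(y)=0\ \ (y\le0),\qquad\psi(y)=1-(1-y)^\kappa\ \ (0\le y\le1),\qquad\psi(y)=\infty\ \ (y>1).
\]
(i) If $b=1$ and $\sigma=0$, then $u$ is not H\"older in $x$ with any exponent larger than $1/(2-\kappa)$.

\noindent(ii) If $b=0$ and $\sigma=1$, then $u$ is not H\"older in $t$, uniformly in $x$, with any exponent larger than $1/(4-2\kappa)$.
\end{proposition}

These data satisfy (A1)--(A4) with $\omega(a)=a$, as well as the hypotheses of \cite{MR16,PR17}. Letting $\kappa\downarrow0$ shows that neither of the exponents $\frac12$ and $\frac14$ can be raised.

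\begin{proof}
(i) For $a\in[0,1]$ let $y(a)=1-(\kappa(2-\kappa)a)^{1/(2-\kappa)}$. Then $y(a)+\int_0^a\psi'(y(r))dr=1$. For $x\in[0,1]$ we have $A^{0,x}_s=(x+s-1)^+$. The solution is $Y^{0,x}_s=y(x-A^{0,x}_s)$, with $Z=0$ and $dK=\psi'(Y)dA$. Therefore
\[
u(0,0)-u(0,x)=\big(\kappa(2-\kappa)x\big)^{1/(2-\kappa)} .
\]

(ii) Suppose that $|u(s,x)-1|\le C(T-s)^\alpha$ for all $(s,x)$, with $\alpha>0$. Take $t<T$ so close to $T$ that $e:=C(T-t)^\alpha\le\frac12$, and start from $(t,1)$. Then $Y_s=u(s,X_s)\ge1-e$. Also $Y\le1$ $dA$--a.e., because $\int\psi(Y)dA<\infty$. Inequality (\ref{vi}) with $v=Y-e$ and the convexity of $\psi$ give
\[
eK_T\ge\int_t^T[\psi(Y)-\psi(Y-e)]dA\ge[\psi(1-e)-\psi(1-2e)]A_T=(2^\kappa-1)e^\kappa A_T .
\]
By (\ref{bsde}), $\E K_T=1-u(t,1)\le e$. With (\ref{low}) we get $e^{2-\kappa}\ge c\,(T-t)^{1/2}$ for some $c>0$. Letting $t\uparrow T$ yields $\alpha(2-\kappa)\le\frac12$.
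\end{proof}

The function $\psi$ in this example has unbounded slope. We do not claim that the exponents are optimal within the smaller class (A4--a).

\begin{remark}\label{r:mon}
The continuity proof in the arXiv version of \cite{PR17} uses the inequality $\la Y-Y',dK-dK'\ra\ge0$ for solutions with different initial data. This inequality can fail when $\psi\ne0$. In example (i), take $t=t'=0$ and $0<x'<x<1$. On $(1-x,1-x')$ we have $Y<Y'$, $dK>0$ and $dK'=0$. In Step 1 of the proof of Theorem \ref{t:main}, the defect is accounted for by the term $(P'-P)\,d(A-A')$.
\end{remark}

\begin{remark}\label{r:nec}
Let $T=2$, $\sigma=0$, $b(t,x)=1-t$ and $g=\varphi=0$. Let $f$ be constant and let $\psi$ be the convex indicator of $[-\frac12,\frac12]$. Starting from $(0,1)$, we have $dA_s=(1-s)^+ds$ and $X_2=\frac12$. For any solution, (\ref{vi}) forces $|Y|\le\frac12$ on $[0,1]$ and $dK=0$ on $[1,2]$. The latter gives $Y_1=h(\frac12)+f$. Hence there is no solution in either of the following cases.
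\begin{itemize}
\item $f=1$ and $h=0$. Here (A1)--(A3) hold, so (A4) cannot simply be omitted.
\item $f=0$ and $h(x)=1-x^2$. Here (A4--b) holds and $\psi(h)=0$ on $\Bd$, so the bound on $\psi(h)$ in (A3) cannot be restricted to the boundary.
\end{itemize}
\end{remark}

\end{document}
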